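\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eP}{e_{\rm P}}
\newcommand{\psiP}{\psi_{\rm P}}
\newcommand{\phiP}{\varphi_{\rm P}}
\newcommand{\meff}{m_{\rm eff}}
\newcommand{\Vel}{\mathrm{V}_{\rm el}}
\newcommand{\Vph}{\mathrm{V}_{\rm ph}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Effective Mass for the Landau--Pekar Equations]{A Short Proof of the Effective Mass Formula for the Landau--Pekar Equations}
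\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Feliciangeli, Rademacher and Seiringer on the least energy of a classical polaron with initial velocity $v$. An exact splitting of the energy replaces the expansion around the Pekar minimizer. It also improves the remainder from $O(v^3)$ to $O(v^4)$, which is the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

An electron in an ionic crystal polarizes its surroundings, and together with this polarization it forms a polaron. If the polarization is treated classically, the electron wave function $\psi_t\in H^1(\R^3)$ and the field $\varphi_t\in L^2(\R^3)$ obey the Landau--Pekar (LP) equations
\begin{equation}\label{eq:LP}
i\partial_t\psi_t=(-\Delta+V_{\varphi_t})\psi_t,\qquad
i\alpha^2\partial_t\varphi_t=\varphi_t+\sigma_{\psi_t}.
\end{equation}
Here $\alpha>0$ is the coupling constant, and
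\begin{equation}
V_\varphi=2(-\Delta)^{-1/2}\Re\varphi,\qquad \sigma_\psi=(-\Delta)^{-1/2}|\psi|^2 .
\end{equation}

Landau and Pekar \cite{LP} computed the mass of the polaron by assuming that it moves rigidly (see \cite[Section~3]{S} for a review). For the quantum Fr\"ohlich model at strong coupling, their formula is the subject of \cite{MMS,BS,B}. For the equations \eqref{eq:LP}, rigidly moving solutions are conjectured not to exist \cite{FRS}. Feliciangeli, Rademacher and Seiringer therefore defined the mass through the least energy $E(v)$ of a state with \emph{initial} velocity $v$. They proved \cite[Theorem~2.1]{FRS} that
\begin{equation}\label{eq:FRS}
E(v)=\eP+v^2\Big(\frac14+\frac{\alpha^4}{3}\|\nabla\phiP\|_2^2\Big)+O(v^3)\qquad\text{as } v\to0,
\end{equation}
where $\eP$ is the ground state energy and $\phiP$ is the minimizing field. Their method was adapted to a regularized model in \cite{R}.

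The proof in \cite{FRS}, which is the only one we know of, expands the energy to second order in both $\psi$ and $\varphi$. Controlling the remainder requires an $H^1$-coercivity estimate for the electron, two projections onto the manifold of minimizing wave functions, and a priori bounds that align the phase and the center of the electron with the field. The quadratic terms are then treated using the Hessian and the reduced resolvent of $-\Delta+V_{\phiP}$.

The proof given here needs none of these steps, because it never compares the wave function with the minimizing one. Multiplication by $e^{-ivx_1/2}$ lowers the energy of \emph{every} state of velocity $v$ by exactly $v^2/4$. The imaginary part of the field enters the energy only through its squared norm, and the velocity of the field bounds this norm from below. What remains is to minimize a quadratic polynomial in one real variable.

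The two transformations involved are well known. The boosted Pekar wave function appears in the formal calculation in \cite[Section~1.3.3]{MS} and, for $\alpha=0$, in \cite[Section~4.1]{FRS}. An imaginary shift of the field, which leaves the interaction unchanged, is used for the Fr\"ohlich model in \cite[Section~4.1]{BS}. From \cite{FRS} we take the definition of $E(v)$, the form of the trial field, and the way of computing the velocity of the field in \eqref{eq:velocity} below. Our contribution is to apply the boost to all admissible states, which makes the perturbation theory unnecessary. No result of \cite{FRS} is used.

\subsection{Structure of the paper}
Section~\ref{sec:results} recalls the definition of $E(v)$ and states Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:further} contains two complements that the proof does not need. Appendix~\ref{app} verifies that the position of the field is well defined.

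\section{Main Results}\label{sec:results}

\subsection{Preliminaries}\label{sec:prel}
For $\psi\in H^1(\R^3)$ with $\|\psi\|_2=1$ and $\varphi\in L^2(\R^3)$, the energy is
\begin{equation}\label{eq:G}
\G(\psi,\varphi)=\|\nabla\psi\|_2^2+\int_{\R^3}V_\varphi|\psi|^2+\|\varphi\|_2^2 .
\end{equation}
We write $\eP=\inf\G$ and $f^y=f(\,\cdot-y)$. We quote three published facts, all of which also underlie the definition of $E(v)$ in \cite{FRS}.

\begin{itemize}
\item[(A)] \emph{Minimizers} \cite{L}. The infimum $\eP$ is attained at a pair $(\psiP,\phiP)$ of real radial functions with $\psiP>0$ and $\phiP=-\sigma_{\psiP}$, and $\psiP$ is an eigenfunction of $-\Delta+V_{\phiP}$. The minimizing fields form the set $\M=\{\phiP^y \mid y\in\R^3\}$.

\item[(B)] \emph{Stability} (\cite[Lemma~2.7]{gap}, based on \cite{Le}).\footnote{The constant factor in front of the interaction in \cite{gap} is removed by rescaling.} There is $\tau>0$ such that, for all $(\psi,\varphi)$ as above,
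\begin{equation}\label{eq:stab}
\G(\psi,\varphi)\geq \eP+\tau\dist_{L^2}(\varphi,\M)^2 .
\end{equation}

\item[(C)] \emph{Well-posedness} \cite[Lemma~2.1]{FG}. For initial data in $H^1(\R^3)\times L^2(\R^3)$, the equations \eqref{eq:LP} have a unique global solution in this space, and it conserves $\|\psi_t\|_2$ and $\G(\psi_t,\varphi_t)$.
\end{itemize}

Note that $\phiP\in H^2(\R^3)$. Indeed, $V_{\phiP}\in L^6$ and $\psiP\in L^3$ by Sobolev's inequality, so the eigenvalue equation gives $\psiP\in H^2$. Since $H^2(\R^3)$ is an algebra, $(-\Delta)^{1/2}\phiP=-\psiP^2\in H^2$. We set
\begin{equation}
M=\|\partial_1\phiP\|_2^2=\tfrac13\|\nabla\phiP\|_2^2,\qquad K=\|\partial_1^2\phiP\|_2 .
\end{equation}
Both numbers are positive, and since $\phiP$ is radial,
\begin{equation}\label{eq:radial}
\langle\partial_j\phiP,\partial_k\phiP\rangle=-\langle\phiP,\partial_j\partial_k\phiP\rangle=M\delta_{jk}.
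\end{equation}

The next lemma is needed only to make sense of the definitions. It corresponds to \cite[Lemma~2.1]{FRS}, and we prove it in Appendix~\ref{app}.

\begin{lem}\label{lem:proj}
There is $\delta>0$ such that, for every real $q\in L^2(\R^3)$ with $\dist_{L^2}(q,\M)<\delta$, the function $y\mapsto\|q-\phiP^y\|_2$ has a unique minimizer. This minimizer is a $C^1$ function of $q$.
\end{lem}

\subsection{Position and velocity of solutions}
As in \cite{FRS}, the electron velocity is
\begin{equation}
\Vel(t)=2\langle\psi_t,-i\nabla\psi_t\rangle .
\end{equation}
The position $z(t)$ of the field is the minimizer of $y\mapsto\|\varphi_t-\phiP^y\|_2$, and its velocity is $\Vph(t)=\dot z(t)$. Since $\phiP$ is real, $z(t)$ depends only on $\Re\varphi_t$.

The map $t\mapsto\sigma_{\psi_t}$ is continuous in $L^2$ by the Hardy--Littlewood--Sobolev inequality. Hence $t\mapsto\varphi_t$ is $C^1$ in $L^2$ by \eqref{eq:LP}, and since $\sigma_{\psi_t}$ is real,
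\begin{equation}\label{eq:qdot}
\alpha^2\partial_t\Re\varphi_t=\Im\varphi_t .
\end{equation}
We fix any $\delta^*>0$ such that $z(t)$ is unique and differentiable for all solutions of energy at most $\eP+\delta^*$. By (B), (C) and Lemma~\ref{lem:proj}, every $\delta^*<\tau\delta^2$ has this property, whatever the value of $\alpha$.

\subsection{Initial conditions of velocity $v$}
For $v\in\R$, let $I_v$ be the set of $(\psi_0,\varphi_0)\in H^1(\R^3)\times L^2(\R^3)$ such that
\begin{itemize}
\item[(i)] $\|\psi_0\|_2=1$ and $\G(\psi_0,\varphi_0)\leq \eP+\delta^*$,
\item[(ii)] $\Vel(0)=\Vph(0)=(v,0,0)$.
\end{itemize}

\subsection{Expansion of the energy}
The energy at velocity $v$ is
\begin{equation}
E(v)=\inf_{(\psi_0,\varphi_0)\in I_v}\G(\psi_0,\varphi_0).
\end{equation}

\begin{theo}\label{thm:main}
Let $\alpha>0$ and
\begin{equation}
\meff=\frac12+\frac{2\alpha^4}{3}\|\nabla\phiP\|_2^2=\frac12+2\alpha^4M .
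\end{equation}
If $\meff v^2/2\leq\delta^*$, then $I_v$ is non-empty and
\begin{equation}\label{eq:main}
-\frac{K^2}{\tau}\,\alpha^8v^4\;\leq\;E(v)-\eP-\frac{\meff}{2}\,v^2\;\leq\;0 .
\end{equation}
In particular, \eqref{eq:FRS} holds, with $O(v^4)$ in place of $O(v^3)$.
\end{theo}

\begin{rem}[Order of the remainder]\label{rem:sharp}
The remainder is bounded above and below by negative multiples of $\alpha^8v^4$; see Section~\ref{sec:sharp}.
\end{rem}

\begin{rem}[Role of stability]\label{rem:stab}
The quadratic bound \eqref{eq:stab} serves only to quantify the remainder. Its qualitative version already gives the value of $\meff$; see Section~\ref{sec:stab}.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $(\psi_0,\varphi_0)$ satisfy (i), and write $\varphi_0=q+ip$ with $q$ and $p$ real. We begin with two exact identities.

Suppose that $\Vel(0)=(v,0,0)$, and let $u=e^{-ivx_1/2}\psi_0$. Then $|u|=|\psi_0|$ and
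\begin{equation*}
\|\nabla u\|_2^2=\|\nabla\psi_0\|_2^2-v\langle\psi_0,-i\partial_1\psi_0\rangle+\frac{v^2}{4}=\|\nabla\psi_0\|_2^2-\frac{v^2}{4}.
\end{equation*}
Since $V_{\varphi_0}=V_q$, this gives the first identity,
\begin{equation}\label{eq:split}
\G(\psi_0,\varphi_0)=\G(u,q)+\frac{v^2}{4}+\|p\|_2^2 .
\end{equation}

Suppose that $z(0)=0$. The point $z(t)$ maximizes $y\mapsto\langle\Re\varphi_t,\phiP^y\rangle$, so $\langle\Re\varphi_t,\partial_j\phiP^{z(t)}\rangle=0$ for all $t$ and $j=1,2,3$. Differentiating at $t=0$ and using \eqref{eq:qdot} gives the second identity,
\begin{equation}\label{eq:velocity}
\langle p,\partial_j\phiP\rangle=\alpha^2\sum_{k=1}^3\dot z_k(0)\,\langle q,\partial_k\partial_j\phiP\rangle .
\end{equation}

\textbf{Upper Bound:} Take\footnote{In the arXiv version of \cite{FRS}, the imaginary part of the trial field is printed with the opposite sign. The sign does not affect the energy.}
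\begin{equation}\label{eq:trial}
\psi_0=e^{ivx_1/2}\psiP,\qquad \varphi_0=\phiP-i\alpha^2v\,\partial_1\phiP .
\end{equation}
Since $\psiP$ is real, $\Vel(0)=(v,0,0)$. The computation leading to \eqref{eq:split} does not use the energy bound in (i), and it gives
\begin{equation*}
\G(\psi_0,\varphi_0)=\eP+\frac{v^2}{4}+\alpha^4v^2M=\eP+\frac{\meff}{2}v^2 .
\end{equation*}
Thus (i) holds. Since $q=\phiP$, we have $z(0)=0$, and by \eqref{eq:radial} the identity \eqref{eq:velocity} reads $-\alpha^2vM\delta_{j1}=-\alpha^2M\dot z_j(0)$. Hence $\Vph(0)=(v,0,0)$. The state \eqref{eq:trial} therefore lies in $I_v$, which proves the upper bound.

\textbf{Lower Bound:} Let $(\psi_0,\varphi_0)\in I_v$. Translations change neither the energy nor the velocities, so we may assume that $z(0)=0$. Then
\begin{equation*}
d:=\|q-\phiP\|_2=\dist_{L^2}(q,\M).
\end{equation*}
We use, in this order, the inequality $\|p+\alpha^2v\,\partial_1\phiP\|_2^2\geq0$, the identity \eqref{eq:velocity} with $j=1$ and $\dot z(0)=(v,0,0)$, then \eqref{eq:radial}, and finally the Cauchy--Schwarz inequality:
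\begin{align}
\|p\|_2^2&\geq-2\alpha^2v\,\langle p,\partial_1\phiP\rangle-\alpha^4v^2M\notag\\
&=-2\alpha^4v^2\langle q,\partial_1^2\phiP\rangle-\alpha^4v^2M\notag\\
&=\alpha^4v^2\big(M-2\langle q-\phiP,\partial_1^2\phiP\rangle\big)\notag\\
&\geq\alpha^4v^2(M-2Kd).\label{eq:p}
\end{align}
By \eqref{eq:stab}, $\G(u,q)\geq\eP+\tau d^2$. Inserting both bounds into \eqref{eq:split} yields
\begin{equation*}
\G(\psi_0,\varphi_0)-\eP-\frac{\meff}{2}v^2\;\geq\;\tau d^2-2K\alpha^4v^2d\;\geq\;-\frac{K^2}{\tau}\,\alpha^8v^4 ,
\end{equation*}
which is the lower bound in \eqref{eq:main}.\hfill\qed

\section{Further Considerations}\label{sec:further}

We now justify Remarks~\ref{rem:sharp} and~\ref{rem:stab}.

\subsection{Optimality of the remainder}\label{sec:sharp}
Assume that $\meff v^2/2\leq\delta^*$, and set $N=\|\phiP\|_2^2$ and $T=\alpha^4v^2M$, so that $T\leq\delta^*$. In \eqref{eq:trial}, multiply the field by $\lambda=N/(N+T)$. Since $\phiP=-\sigma_{\psiP}$, we have $\G(\psiP,\lambda\phiP)=\eP+(1-\lambda)^2N$. By \eqref{eq:split}, the new state has energy
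\begin{equation*}
\eP+\frac{v^2}{4}+(1-\lambda)^2N+\lambda^2T=\eP+\frac{\meff}{2}v^2-\frac{T^2}{N+T},
\end{equation*}
so it satisfies (i). It also satisfies (ii), because the condition $z(0)=0$ and the equation \eqref{eq:velocity} are both unchanged when $q$ and $p$ are multiplied by the same positive number. Consequently,
\begin{equation}
E(v)-\eP-\frac{\meff}{2}v^2\leq-\frac{M^2}{N+\delta^*}\,\alpha^8v^4 .
\end{equation}

\subsection{Effective mass from qualitative stability}\label{sec:stab}
Suppose that, instead of (B), we only know that $\dist_{L^2}(\varphi,\M)\to0$ whenever $\G(\psi,\varphi)\to\eP$. This suffices to define $z(t)$ for small $\delta^*$, and the upper bound is unaffected. For the lower bound it is then enough to consider states of energy at most $\eP+\meff v^2/2$, and for these $d\to0$ uniformly as $v\to0$. Combining \eqref{eq:split} and \eqref{eq:p} with the trivial inequality $\G(u,q)\geq\eP$ gives
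\begin{equation*}
\G(\psi_0,\varphi_0)\geq\eP+\frac{\meff}{2}v^2-2K\alpha^4v^2d .
\end{equation*}
Hence $E(v)=\eP+\meff v^2/2+o(v^2)$.

\section{Conclusions}
Each of the two terms in $\meff$ comes from one of the two velocity constraints. The constraint on the electron costs exactly $v^2/4$, by Galilean invariance. The constraint on the field costs $\alpha^4Mv^2$, by completing a square. Deforming the real part of the field lowers the second cost, but the net gain is only of order $\alpha^8v^4$.

\appendix
\section{The projection onto $\M$}\label{app}

As in \cite[Appendix~A]{FRS}, differentiability comes from the implicit function theorem.

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
The function $g(y)=\|\phiP^y-\phiP\|_2$ is continuous, is positive for $y\neq0$, and tends to $\sqrt2\,\|\phiP\|_2$ at infinity. By \eqref{eq:radial}, $g(y)\leq\sqrt M\,|y|$. Set
\begin{equation*}
r=\frac{\sqrt M}{2K},\qquad \delta=\frac12\inf_{|y|\geq r}g(y),\qquad\text{so that}\quad 0<\delta\leq\frac{M}{4K}.
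\end{equation*}
By translation invariance, it suffices to consider $q$ in the open ball $\|q-\phiP\|_2<\delta$. Let $f_q(y)=\frac12\|q-\phiP^y\|_2^2$.

For $|y|\geq r$ we have $\|q-\phiP^y\|_2>\delta$, and hence $f_q(y)>f_q(0)$. Thus $f_q$ attains its minimum, and does so only in the ball $|y|<r$. In this ball, $\|q-\phiP^y\|_2\leq\delta+\sqrt M\,r\leq 3M/(4K)$. Since $\phiP$ is radial, it follows that for every unit vector $n$,
\begin{equation*}
(n\cdot\nabla_y)^2f_q(y)=M-\langle q-\phiP^y,(n\cdot\nabla)^2\phiP^y\rangle\geq M-K\|q-\phiP^y\|_2\geq\frac M4 .
\end{equation*}
The minimizer is therefore the only zero in $|y|<r$ of $\nabla f_q(y)=\langle q,\nabla\phiP^y\rangle$, and this zero is non-degenerate. Since $\phiP\in H^2$, the map $(q,y)\mapsto\langle q,\nabla\phiP^y\rangle$ is $C^1$. By the implicit function theorem, the minimizer is a $C^1$ function of $q$.
\end{proof}

\end{document}
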